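\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,theorem}
\theoremstyle{change}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
{\theorembodyfont{\rmfamily}\newtheorem{Num}[Thm]{}}
\newcommand{\proof}{\par\medskip\rm\emph{Proof. }}
\newcommand{\qed}{\hspace*{\fill}$\Box$}
\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}\newcommand{\OO}{\mathbb O}
\newcommand{\KK}{\mathbb K}\newcommand{\Sph}{\mathbb S}
\newcommand{\fa}{\mathfrak a}\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}\newcommand{\fu}{\mathfrak u}
\newcommand{\fsl}{\mathfrak{sl}}\newcommand{\fsp}{\mathfrak{sp}}
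\newcommand{\fso}{\mathfrak{so}}
\newcommand{\Ad}{\mathrm{Ad}}\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm U}\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}

\begin{document}

\title{\bf Two-transitive Lie groups and restricted roots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\em We give a short proof of Tits' classification of 2-transitive Lie
groups. It rests on the Killing form and on restricted roots, and it
needs no boundary theory, no buildings, no algebraic topology and no
branching rules.
\end{abstract}

The 2-transitive Lie groups were determined by Tits \cite{Ti} in 1955,
by way of Dynkin's work on maximal subalgebras. Some exceptional real
forms were treated there only by an announcement in a footnote.
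Borel \cite{Bo} had found the simply connected spaces which carry such
actions. The one complete proof that we know of is due to Kramer
\cite{Kr}. It has three main parts. For compact spaces, the stabilizer
is identified by means of Furstenberg boundaries and buildings.
For noncompact spaces, simple groups are excluded by homotopy and
homology arguments and the theory of actions of cohomogeneity one.
Finally, the transitive linear groups are found by decomposing symmetric
squares of representations, one family at a time.
Related work includes Knop's classification for algebraic groups
\cite{Knop}, and the papers of Boothby--Wilson \cite{BW} and V\"olklein
\cite{Vo} on transitive linear groups.

In this paper, one observation on the Killing form replaces the first two
parts, and a uniform argument with weights replaces the third.
All spaces are Hausdorff. We call $(G,X)$ a \emph{2-transitive pair} if
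$G$ is a locally compact, $\sigma$-compact group which acts continuously,
effectively and 2-transitively on a locally compact space $X$, and $X$ is
not totally disconnected. The results to be proved are Theorems A, B, C of
\cite{Kr}, together with the explicit lists in \cite{Kr} 3.3 and 6.17.

\medskip\noindent\textbf{Theorem A}
{\em For every 2-transitive pair, $G$ is a Lie group and $X\cong G/G_x$ is
a connected manifold. Moreover, $X$ is compact precisely when the
identity component $G^\circ$ is simple.}

\smallskip\noindent
Local compactness of $X$ is tacit in the introduction of \cite{Kr} and
explicit in \cite{Kr} 2.4. It cannot be omitted: the countable discrete
group $\bigcup_n\GL_n\mathbb Q$ is 2-transitive on the connected Hausdorff
space $\mathbb Q\mathrm P^\infty$ of Gelfand and Fuks (see \cite{BS}).

\medskip\noindent\textbf{Theorem B}
{\em Let $(G,X)$ be a 2-transitive pair with $X$ compact. Up to
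isomorphism, $(G^\circ,X)$ occurs in the following table, where $n\geq2$,
and $G=G^\circ$ or $G=\widehat G$.}
\begin{center}
\begin{tabular}{c|c|c|c}
$G^\circ$&$X$&$\widehat G$&$|\widehat G/G^\circ|$\\ \hline
$(\mathrm{PO}_{n,1}\RR)^\circ$&$\Sph^{n-1}$&$\mathrm{PO}_{n,1}\RR$&$2$\\
$\mathrm{PSU}_{n,1}\CC$&$\Sph^{2n-1}$&$\mathrm P\Gamma\U_{n,1}\CC$&$2$\\
$\mathrm{PU}_{n,1}\HH$&$\Sph^{4n-1}$&$G^\circ$&$1$\\
$\mathrm F_{4(-20)}$&$\Sph^{15}$&$G^\circ$&$1$\\ \hline
$\mathrm{PSL}_{n+1}\RR$&$\RR\mathrm P^n$&$\mathrm{PGL}_{n+1}\RR$&
 $2$ ($n$ odd), $1$ ($n$ even)\\
$\mathrm{PSL}_{n+1}\CC$&$\CC\mathrm P^n$&
 $\mathrm P\Gamma\mathrm L_{n+1}\CC$&$2$\\
$\mathrm{PSL}_{n+1}\HH$&$\HH\mathrm P^n$&$G^\circ$&$1$\\
$\mathrm E_{6(-26)}$&$\OO\mathrm P^2$&$G^\circ$&$1$
\end{tabular}
\end{center}
The letter $\Gamma$ means that complex conjugation is adjoined.
In the lower half, the little projective group acts on the points of a
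projective space. In the upper half, $X$ is the set of absolute points of
a polarity of index $1$, and $G^\circ$ is the connected centralizer of the
polarity in the little projective group. All these actions are classically
known to be 2-transitive; for the octonionic ones see \cite{CPP} Ch.~1.

\medskip\noindent\textbf{Theorem C}
{\em Let $(G,X)$ be a 2-transitive pair with $X$ noncompact. Then
$X\cong\RR^m$, and $G=G_x\ltimes\RR^m$ acts by affine maps, with
$G_x\leq\GL_m\RR$ transitive on $\RR^m\setminus\{0\}$. If $m=1$, then
$G_x=\RR^*$. If $m\geq2$, then $(G_x)^\circ$ is one of the groups in
Theorem D.}

\medskip\noindent\textbf{Theorem D}
{\em Let $m\geq2$. Up to conjugacy, the connected Lie subgroups
$L\leq\GL_m\RR$ which are transitive on $\RR^m\setminus\{0\}$ are
$\CC^*\leq\GL_2\RR$ and the products $S\cdot C$ of the following kind.
The group $S$ and its commutant $\KK$ are taken from the table below, and
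$C$ is a connected Lie subgroup of $\KK^*$, which is noncompact if $S$
is compact.}
\begin{center}
\begin{tabular}{l|c|c||l|c|c}
$S$ compact&$m$&$\KK$&$S$ noncompact&$m$&$\KK$\\ \hline
$\SO(n)$, $n\geq3$&$n$&$\RR$&$\SL_n\RR$, $n\geq2$&$n$&$\RR$\\
$\SU(n)$, $n\geq3$&$2n$&$\CC$&$\SL_n\CC$, $n\geq2$&$2n$&$\CC$\\
$\Sp(n)$, $n\geq1$&$4n$&$\HH$&$\SL_n\HH$, $n\geq2$&$4n$&$\HH$\\
$\mathrm G_2$&$7$&$\RR$&$\Sp_{2n}\RR$, $n\geq2$&$2n$&$\RR$\\
$\Spin(7)$&$8$&$\RR$&$\Sp_{2n}\CC$, $n\geq2$&$4n$&$\CC$\\
$\Spin(9)$&$16$&$\RR$&$(\Spin_{9,1}\RR)^\circ$&$16$&$\RR$
\end{tabular}
\end{center}
A subalgebra of the Lie algebra $\HH=\RR\oplus\fsp(1)$ contains $\fsp(1)$
or is conjugate into $\CC$. So the candidates for $C$ are the compact
groups $1$, $\U(1)$, $\Sp(1)$ and the noncompact groups
$\{e^{t(1+ia)}\mid t\in\RR\}$ (for $a\in\RR$), $\CC^*$, $\HH^*$.
Thus Theorem D is the list \cite{Kr} 6.17 in condensed form. The group
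$S\cdot C$ preserves a complex structure exactly if $\KK\neq\RR$ and $C$ is
abelian, since such a structure is an element of $\KK$ centralizing $C$.

\medskip\noindent\textbf{Outline of the classification.}

Section 1 states the results which we quote. Two classical lists are
among them, and both are also quoted in \cite{Kr}. The list of real simple
Lie algebras and their automorphisms serves only to name the groups in
Theorem B. The list of compact groups transitive on spheres serves only
for the left half of the table in Theorem D.

Section 2 reduces the problem to Lie groups. Here we follow Tits
(cp.~\cite{CPP} 96.15 and \cite{Kr} \S2), with a shortcut.
Section 3 treats semisimple groups, without assuming that $X$ is compact.
Two-transitivity implies that the orthogonal complements of two different
stabilizer algebras meet trivially. It follows quickly that $G^\circ$ is
simple, that $X$ is compact, that the stabilizer is parabolic, and that the
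Weyl group is a symmetric group. The idea of recognizing parabolics by
their Killing complements goes back to Grothendieck and Burstall;
see \cite{CN}.

Section 4 treats linear groups. For a noncompact simple factor, the
restricted roots are exactly the differences of the weights. This leaves
the types $A_n$ and $C_n$, and Hurwitz' theorem then gives the group and the
module at once. The technique of coordinatizing root spaces by an algebra is
borrowed from Seligman \cite{Se} and Berman--Moody \cite{BM}.
Composition laws on restricted root spaces are familiar from \cite{CDKR}.

\section{Preliminaries}

We begin with two facts about locally compact groups; see \cite{CPP} 96.8
and 93.8.

\begin{Thm}\label{open}
For a continuous transitive action of a locally compact, $\sigma$-compact
group on a locally compact space, the orbit maps are open.
\end{Thm}

\begin{Thm}[Gleason--Yamabe]\label{GY}
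Every locally compact group has an open subgroup $O$ such that each
neighborhood of $1$ contains a compact subgroup $N\unlhd O$ for which
$O/N$ is a Lie group.
\end{Thm}

\begin{Num}\label{roots}\textbf{Restricted roots.}
The following is standard; see \cite{Kn} Ch.~VI and VII.7.
Let $\fg$ be a noncompact real simple Lie algebra with Killing form $B$,
Cartan involution $\theta$ and Cartan decomposition $\fk\oplus\fp$. Let
$\fa\subseteq\fp$ be maximal abelian, with centralizer $\fm$ in $\fk$. Then
\[
\fg=\fm\oplus\fa\oplus\bigoplus_{\alpha\in\Phi}\fg_\alpha ,
\]
where $\Phi$ is an irreducible, possibly nonreduced, root system with
Weyl group $W$. The root spaces generate $\fg$. We order linear forms on
$\fa$ by their values at a fixed regular element $h\in\fa$. Let $\delta$ be
the highest root and $\fu=\bigoplus_{\alpha>0}\fg_\alpha$.

(a) The form $B$ is negative definite on $\fk$ and positive definite on
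$\fp$. With respect to $B$ we have $\fp^\perp=\fk$,
$(\fa+\fu)^\perp=\fm+\fu$ and $\fu^\perp=\fm+\fa+\fu$.
The subgroup $K$ of $(\Aut\,\fg)^\circ$ generated by $\fk$ is compact, and
the normalizer of $\fa$ in $K$ induces $W$.

(b) The subalgebras containing $\fm+\fa+\fu$ are the standard parabolics
$\fq_I$, where $I$ is a set of simple roots. Here
$\fq_I^\perp=\bigoplus_{\gamma\in\Gamma}\fg_\gamma$, and $\Gamma$ consists of
the positive roots outside the span of $I$. The sum $\rho$ of the roots in
$\Gamma$ satisfies $\Gamma=\{\alpha\in\Phi\mid(\alpha,\rho)>0\}$.
Different sets $I$ give different conjugacy classes. Automorphisms of $\fg$
permute these classes through symmetries of the Dynkin diagram, and
$\theta$ induces the opposition symmetry.

(c) For $Z\in\fg_\alpha$ we have $[Z,-\theta Z]=q(Z)\alpha^\vee$, where
$\alpha^\vee\in\fa$ is the coroot and $q$ is a positive definite quadratic
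form on $\fg_\alpha$.

(d) Every finite dimensional real $\fg$-module has a scalar product for
which $Z^T=-\theta Z$. It is the orthogonal sum of its $\fa$-weight spaces.
The weights are integral and are permuted by $W$.
\end{Num}

In the irreducible reduced root systems, the highest root is a fundamental
weight, except for $\delta=\omega_1+\omega_n$ in $A_n$ and
$\delta=2\omega_1=2e_1$ in $C_n$; see the plates in \cite{Bou}.
The system $BC_n$ has the same highest root as its subsystem $C_n$.
This gives the next lemma.

\begin{Lem}\label{highest}
If $\delta$ is a sum of two nonzero dominant integral weights, then either
$\Phi=A_n$ and the summands are $\omega_1,\omega_n$, or $\Phi=C_n,BC_n$ and
both summands are $e_1$.
\end{Lem}

The following data are from \cite{He} Ch.~X, Table VI, and from \cite{Gu}.

\begin{Thm}\label{Cartan}
The real simple Lie algebras of real rank $1$ are
$\fso_{n,1}$, $\mathfrak{su}_{n,1}$, $\fsp_{n,1}$ (for $n\geq2$) and
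$\mathfrak f_{4(-20)}$. Their automorphism groups have $2,2,1,1$
components, respectively. Those with $\Phi=A_n$, $n\geq2$, are
$\fsl_{n+1}\RR$, $\fsl_{n+1}\CC$, $\fsl_{n+1}\HH$ and $\mathfrak e_{6(-26)}$.
Their automorphism groups have $4$ ($n$ odd) or $2$ ($n$ even), and
$4,2,2$ components, respectively.
\end{Thm}

\begin{Thm}[Montgomery--Samelson, Borel]\label{spheres}
Let $m\geq3$. A compact connected subgroup of $\SO(m)$ which is transitive
on $\Sph^{m-1}$ is conjugate in $\mathrm O(m)$ to one of the compact groups
$S$ in Theorem D, or to $\U(n)$, $\Sp(n)\cdot\U(1)$ or $\Sp(n)\cdot\Sp(1)$.
Conversely, these groups are transitive on $\Sph^{m-1}$.
\end{Thm}
See \cite{MS} and \cite{Be} 7.13. For the last result see \cite{Ba}.

\begin{Thm}[Hurwitz]\label{Hurwitz}
A finite dimensional real algebra with $1\neq0$ and with a euclidean norm
satisfying $|ab|=|a||b|$ is isomorphic to $\RR$, $\CC$, $\HH$ or $\OO$.
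\end{Thm}

\section{From locally compact groups to Lie groups}

In this section and the next, $(G,X)$ is a 2-transitive pair.

\begin{Lem}\label{normal}
The space $X$ is connected. If $O\leq G$ is open and $1\neq N\unlhd O$,
then $N$ is transitive on $X$.

\proof
Some pair of distinct points lies in a connected subset, hence every pair
does. The $O$-orbits are open by \ref{open}, so $O$ is transitive.
Choose $x$ and $y\in N\cdot x$ with $y\neq x$. The set $O_x\cdot y$ lies in
$N\cdot x$, and it is open by \ref{open}, applied to the action of $G_x$ on
$X\setminus\{x\}$. So the orbit $N\cdot x$ is open. The other $N$-orbits are
its translates under $O$ and are open as well. Hence there is only one.
\qed
\end{Lem}

\begin{Prop}\label{Lie}
The group $G$ is a Lie group, and $X\cong G/G_x$ is a connected manifold of
positive dimension. The Lie algebras $\fg$ of $G$ and $\fh_x$ of $G_x$ satisfy
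\[
\fh_x+\fh_y=\fg\qquad\text{for }x\neq y.
\]

\proof
Let $x\neq y$, and apply \ref{GY} to the neighborhood
$\{g\in G\mid g(x)\neq y\}$ of $1$. The resulting group $N$ is not
transitive, so $N=1$ by \ref{normal}. Thus $G$ is a Lie group, with
countably many components by $\sigma$-compactness, and $X\cong G/G_x$ by
\ref{open}. Since $G_x$ is transitive on the open set $X\setminus\{x\}$, the
map $\fh_x\to T_yX=\fg/\fh_y$ is onto.
\qed
\end{Prop}

\begin{Prop}\label{affine}
If $\fg$ is not semisimple, then $X\cong\RR^m$, and $G=G_x\ltimes\RR^m$ acts
by affine maps, with $G_x\leq\GL_m\RR$ transitive on $\RR^m\setminus\{0\}$.

\proof
Let $V$ be the closure of the last nontrivial term of the derived series of
the radical. This is a connected abelian normal subgroup of $G$. It is
transitive by \ref{normal}, and therefore regular. So $G=G_x\ltimes V$, and
$v\mapsto v(x)$ identifies $V$ with $X$ in such a way that $G_x$ acts by
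conjugation. Consequently all nontrivial elements of $V$ have the same
order. So $V$ contains no circle group, and $V\cong\RR^m$. Continuous
automorphisms of $\RR^m$ are linear.
\qed
\end{Prop}

\section{The case when $G$ is semisimple}

Assume now that $\fg$ is semisimple. Let
\[
\fn_x=\fh_x^\perp
\]
be the orthogonal complement for the Killing form. Then
$\dim\fn_x=\dim X>0$ and $\Ad(g)\fn_x=\fn_{g(x)}$. By \ref{Lie},
\begin{equation}\label{key}
\fn_x\cap\fn_y=0\qquad\text{for }x\neq y .
\end{equation}
So a single nonzero element of $\fn_x$ determines the point $x$.

\begin{Lem}\label{fix}
Let $0\neq Z\in\fn_x$. If $g\in G$ and $\Ad(g)Z\in\fn_x$, then $g(x)=x$.
If $Y\in\fg$ and $[Y,Z]\in\RR Z$, then $Y\in\fh_x$.

\proof
The first claim follows from (\ref{key}), since $\Ad(g)Z\in\fn_{g(x)}$.
For the second, put $g=\exp(tY)$.
\qed
\end{Lem}
In particular $\Ad$ is injective. We may thus regard $G$ as an open subgroup
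of $\Aut\,\fg$, and $X$ as the conjugacy class of the subalgebra $\fh_x$.

\begin{Prop}\label{parabolic}
The Lie algebra $\fg$ is simple and noncompact, $X$ is compact, and
$\fh_x=\fq_I$ for a suitable point $x$ and a suitable set $I$.

\proof
Let $0\neq Z\in\fn_x$. Suppose that $\fg=\fg_1\oplus\fg_2$ with nonzero
ideals, numbered so that the component $Z_1\in\fg_1$ of $Z$ is nonzero. As
$[Z_1,Z]=0$, we have $Z_1\in\fh_x$ by \ref{fix}. The normal subgroup of
$G^\circ$ generated by $\fg_2$ fixes $Z_1$, and it is transitive by
\ref{normal}. So $Z_1\in\fh_y$ for all $y$, which contradicts effectiveness.
Hence $\fg$ is simple.

Since $[Z,Z]=0$, Lemma \ref{fix} also gives $Z\in\fh_x$, whence $B(Z,Z)=0$.
So $\fg$ is noncompact, and $\fn_x\cap\fk=\fn_x\cap\fp=0$. Taking complements
in $\fn_x\cap\fp=0$, we get $\fh_x+\fk=\fg$. The compact orbit $K\cdot x$ is
therefore open, and $X=K\cdot x$ is compact.

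It follows that the $G$-invariant cone
$\mathcal N=\bigcup_{y\in X}\fn_y=\Ad(K)\fn_x$ is closed. It spans $\fg$,
because $\fg$ is simple. So some $Z\in\mathcal N$ has a nonzero component
$Z_\delta\in\fg_\delta$, and
\[
Z_\delta=\lim_{t\to\infty}e^{-t\delta(h)}\Ad(\exp th)Z\in\mathcal N .
\]
Now choose $x$ with $Z_\delta\in\fn_x$. Then $\fa+\fu\subseteq\fh_x$ by
\ref{fix}. Thus $\fn_x$ is an $\fa$-invariant subspace of
$(\fa+\fu)^\perp=\fm+\fu$. It meets the zero weight space $\fm\subseteq\fk$
trivially, so it lies in $\fu$. Hence
$\fh_x\supseteq\fu^\perp=\fm+\fa+\fu$, and \ref{roots}(b) applies.
\qed
\end{Prop}

\noindent\emph{Proof of Theorem A.}
The first assertion is in \ref{Lie}. If $\fg$ is semisimple, then $X$ is
compact and $G^\circ=(\Aut\,\fg)^\circ$ is simple by \ref{parabolic}.
Otherwise, $X$ is noncompact and $G^\circ$ is not simple by \ref{affine}.
\qed

\begin{Prop}\label{typeA}
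Either $\fg$ has real rank $1$ and $I=\varnothing$, or $\Phi=A_n$ with
$n\geq2$, and $I$ consists of all simple roots but one end node.

\proof
Let $\Gamma\neq\varnothing$ and $\rho$ be as in \ref{roots}(b), and let
$\{\rho_0,\dots,\rho_n\}$ be the $W$-orbit of $\rho=\rho_0$.
If $k\in K$ induces $w\in W$, then
$\fn_{k(x)}=\bigoplus_{\gamma\in w\Gamma}\fg_\gamma$. By (\ref{key}), any two
of the sets $w\Gamma$ are equal or disjoint. The set $w\Gamma$ consists of
the roots $\alpha$ with $(\alpha,w\rho)>0$, and its sum is $w\rho$. Hence
each root $\alpha$ has positive inner product with at most one $\rho_i$.
The same holds for $-\alpha$, so the reflection $s_\alpha$ moves at most two
of the $\rho_i$.

As $\Phi$ is irreducible, the $\rho_i$ span $\fa^*$. So $W$ acts faithfully
and transitively on them, and every $s_\alpha$ is a transposition.
A transitive group generated by transpositions is the full symmetric group.
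Therefore the $\rho_i$ are the vertices of a regular simplex centered at $0$,
the rank is $n$, and the lines spanned by roots are the lines
$\RR(\rho_i-\rho_j)$. If $n=1$, we are done. If $n\geq2$, then
$\Phi\neq BC_n$, because $|W|=(n+1)!<2^nn!$. So $\Phi$ is reduced. Up to a
common positive factor, $\Phi=\{\rho_i-\rho_j\mid i\neq j\}$ and
$\Gamma=\{\rho_0-\rho_j\mid j\neq0\}$, as claimed.
\qed
\end{Prop}

\noindent\emph{Proof of Theorem B.}
Since $X$ is compact, $\fg$ is semisimple by \ref{affine}. By \ref{typeA} and
\ref{Cartan}, the group $G^\circ$ occurs in the table. In rank $1$ there is
one candidate for the conjugacy class $X$. In higher rank there are two, and
$\theta$ interchanges them. So $G^\circ$ determines the action up to an
automorphism, and it must be the 2-transitive action named in the table.

The stabilizer $\widehat G$ of the class $X$ in $\Aut\,\fg$ contains $G$.
It has index $1$ in $\Aut\,\fg$ in rank $1$, and index $2$ in higher rank.
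Now \ref{Cartan} gives the last column of the table. The group in the third
column acts effectively on $X$ and has this number of components, so it
equals $\widehat G$. As $|\widehat G/G^\circ|\leq2$, we have $G=G^\circ$ or
$G=\widehat G$.
\qed

\section{Linear groups transitive on the nonzero vectors}

Let $V=\RR^m$ with $m\geq2$, and let $L\leq\GL(V)$ be a connected Lie
subgroup, not necessarily closed, which is transitive on $V\setminus\{0\}$.
Its Lie algebra satisfies $\fl v=V$ for all $v\neq0$. In particular $V$ is a
faithful irreducible module, so $\fl$ is reductive
(\cite{Bou} Ch.~I \S6.4). We look for an ideal $\fs$ of $\fl$ which belongs to
one of the groups $S$ in Theorem D.

\begin{Prop}\label{compact}
Suppose that $\fl$ has no noncompact simple ideal. Then $L=\CC^*$ and $m=2$,
or $L$ has a normal subgroup which is one of the compact groups $S$ in
Theorem D.

\proof
The group $[L,L]$ is compact. By Schur's Lemma, the center of $\fl$ and the
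identity generate a field $\RR$ or $\CC$. Let $T$ be trivial in the first
case, and the unit circle of this field in the second. With respect to a
scalar product invariant under $[L,L]\cdot T$, the group $L$ consists of
similarities. If $m=2$, this forces $L=\CC^*$. If $m\geq3$, consider the
image of $L$ under $g\mapsto|\det g|^{-1/m}g$. It equals $[L,L]$ or
$[L,L]\cdot T$, and it is transitive on the unit sphere. By \ref{spheres},
one of the groups $S$ is normal in its commutator group $[L,L]$, and hence
in $L$.
\qed
\end{Prop}

From now on, suppose that $\fl=\fs\oplus\fc$ is a sum of ideals with $\fs$
simple and noncompact. We apply the notation of \ref{roots} to $\fs$, and we
fix a scalar product on $V$ as in \ref{roots}(d). Let
$V=\bigoplus_{\mu\in\Lambda}V_\mu$ be the decomposition into weight spaces.

\begin{Lem}\label{weights}
(a) If $\mu\neq\nu$ are weights and $0\neq v\in V_\mu$, then $\nu-\mu$ is a
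root and $\fs_{\nu-\mu}v=V_\nu$. Every root is a difference of two weights.

(b) Zero is not a weight.

\proof
(a) The algebra $\fc+\fm+\fa$ preserves $V_\mu$, and $\fs_\alpha$ maps $V_\mu$
into $V_{\mu+\alpha}$. Compare the $V_\nu$-components in $\fl v=V$. The last
claim holds because $\fs_\alpha$ acts nontrivially.

(b) The condition $v\in\fs v$ is $L$-invariant, since $\fs$ is an ideal. It
holds for weight vectors of nonzero weight, hence for all $v$. But if
$v\in V_0$, then $\fs v$ is orthogonal to $v$: the algebra $\fm$ acts by skew
maps, $\fa v=0$, and $\fs_\alpha v\subseteq V_\alpha$. So $V_0=0$.
\qed
\end{Lem}

\begin{Lem}\label{AC}
Either $\Phi=A_n$ with $n\geq1$, and $\Lambda$ is the vertex set of a regular
$n$-simplex centered at $0$, or $\Phi=C_n$ with $n\geq2$, and
$\Lambda=\{\pm e_1,\dots,\pm e_n\}$.

\proof
Let $\lambda$ be the largest weight and $\lambda'$ the smallest. Then
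$\lambda$ and $-\lambda'$ are nonzero, dominant and integral, and
$\delta=\lambda-\lambda'$ by \ref{weights}(a). By \ref{highest}, either
$\Phi=A_n$ and $\lambda\in\{\omega_1,\omega_n\}$, or $\Phi=C_n,BC_n$ and
$\lambda=e_1$. Any other dominant weight of $V$ has the form $\lambda-\alpha$
for a positive root $\alpha$. For these $\lambda$, such a difference is
never dominant, except for $e_1-e_1=0$ in $BC_n$, and this is excluded by
\ref{weights}(b). So $\Lambda=W\lambda$. Finally $\Phi\neq BC_n$, because the
root $e_1$ is not a difference of two of the weights $\pm e_i$.
\qed
\end{Lem}

\begin{Lem}\label{norm}
If $\mu\neq\nu$ are weights, $Z\in\fs_{\nu-\mu}$ and $v\in V_\mu$, then
\[
|Zv|^2=q(Z)|v|^2 .
\]
All weight spaces and all root spaces have the same dimension.

\proof
Put $\alpha=\nu-\mu$. All weights have the same length by \ref{AC}. So
$\mu(\alpha^\vee)=-1$, and the longer vector $\mu-\alpha=2\mu-\nu$ is not a
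weight. Thus $Z^Tv=0$, and \ref{roots}(c) gives
\[
|Zv|^2=\langle Z^TZv,v\rangle=-\langle[Z,Z^T]v,v\rangle=q(Z)|v|^2 .
\]
Hence $\dim V_\mu\leq\dim V_\nu$, with equality by symmetry. For $v\neq0$, the
map $Z\mapsto Zv$ from $\fs_\alpha$ to $V_\nu$ is injective by this formula
and surjective by \ref{weights}(a).
\qed
\end{Lem}

\begin{Prop}\label{noncompact}
The algebra $\fs$, acting on $V$, is the Lie algebra of one of the noncompact
groups $S$ in Theorem D.

\proof
Write the weights as $\mu_1>\dots>\mu_r$, where $r=n+1$ in type $A_n$ and
$r=2n$ in type $C_n$. By \ref{AC}, a difference $\mu_i-\mu_j$ is a simple root
exactly if $j=i+1$. Let $E_{ij}$ denote the $r\times r$ matrix units.

(1) \emph{A split subalgebra.}
For each simple root $\alpha$ choose $Z_\alpha\in\fs_\alpha$ with
$q(Z_\alpha)=1$. By \ref{norm}, these elements give a chain of isometries
$V_{\mu_r}\to\dots\to V_{\mu_1}$. We use it to identify all weight spaces with
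one euclidean space $D$. Then $V=\RR^r\otimes D$ and
$Z_\alpha=Y_\alpha\otimes1$, where the $Y_\alpha$ are the matrices
\begin{align*}
&E_{i,i+1}\quad(i\leq n)&&\text{in type }A_n,\\
&E_{i,i+1}+E_{r-i,r-i+1}\quad(i<n),\qquad E_{n,n+1}&&\text{in type }C_n .
\end{align*}
Together with their transposes, these are Chevalley generators of
$\fs'=\fsl_r\RR$ or $\fs'=\fsp_r\RR$, respectively. (The symplectic form is
antidiagonal, with alternating signs.) Since $\fs^T=\fs$, we obtain
$\fs'\otimes1\subseteq\fs$. For the remaining roots $\alpha$, we also fix
root vectors $Y_\alpha\in\fs'$, with $Y_\delta=E_{1r}$.

(2) \emph{The root spaces.}
The only way to write $\delta$ as a difference of weights is $\mu_1-\mu_r$. So
$\fs_\delta=E_{1r}\otimes F$ for a subspace $F\subseteq\mathrm{End}(D)$
containing $1$. The set $\{Y\in\fs'\mid Y\otimes F\subseteq\fs\}$ is a nonzero
ideal of $\fs'$, hence all of $\fs'$. Comparing dimensions by \ref{norm}, we
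find that
\[
\fs_\alpha=Y_\alpha\otimes F\qquad\text{for all }\alpha\in\Phi .
\]

(3) \emph{The coordinate algebra.}
Fix a unit vector $e\in D$. The map $f\mapsto f(e)$ is a bijection $F\to D$, so
$f(e)\cdot v=f(v)$ defines a multiplication on $D$, with identity element $e$.
By \ref{norm} we have $|f(v)|=|f(e)|\,|v|$. By \ref{Hurwitz}, $D$ is one of
$\RR,\CC,\HH,\OO$, and $F$ is its space of left multiplications.

Suppose that $n\geq2$, and let $\alpha,\beta$ be the last two simple roots.
For $f,f'\in F$, step (2) provides $f''\in F$ with
\[
Y_\alpha Y_\beta\otimes ff'-Y_\beta Y_\alpha\otimes f'f
=[Y_\alpha\otimes f,Y_\beta\otimes f']
=(Y_\alpha Y_\beta-Y_\beta Y_\alpha)\otimes f'' .
\]
Here $Y_\alpha Y_\beta=E_{n-1,n+1}$, while $Y_\beta Y_\alpha$ is $0$ in type
$A_n$ and $E_{n,n+2}$ in type $C_n$. So $ff'=f''$, and $D$ is associative.
In type $C_n$ we also get $f'f=f''$, and $D$ is commutative.

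(4) \emph{Conclusion.}
The algebra $\fs$ is generated by the spaces $Y_\alpha\otimes F$, acting on
$V=D^r$. So it is $\fsl_rD$ with $D=\RR,\CC,\HH$, or $\fsp_rD$ with
$D=\RR,\CC$, or else $D=\OO$ and $r=2$. In the last case it is generated by
the maps $(u,v)\mapsto(av,0)$ and $(u,v)\mapsto(0,au)$, for $a\in\OO$. This is
the algebra $\fsl_2\OO\cong\fso_{9,1}$ in a half-spin representation; see
\cite{Ba} \S3.3.
\qed
\end{Prop}

\noindent\emph{Proof of Theorem D.}
By \ref{compact} and \ref{noncompact}, either $L=\CC^*$, or
$\fl=\fs\oplus\fc$, where $\fs$ belongs to a group $S$ in the table. The ideal
$\fc$ lies in the commutant $\KK$ of $S$. So $L=S\cdot C$ for a connected Lie
subgroup $C\leq\KK^*$.

It remains to decide which of these products are transitive. The noncompact
groups $S$ are transitive by themselves. For the symplectic groups this is
Witt's theorem. For the others, including the octonionic one, elementary row
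operations move each nonzero vector to $(1,0,\dots,0)$. The orbits of a
compact group $S$ are the spheres around $0$. In this case $S\cdot C$ is
transitive if and only if $C$ contains elements of every positive absolute
value, that is, if and only if $C$ is noncompact.
\qed

\medskip\noindent\emph{Proof of Theorem C.}
Since $X$ is noncompact, $\fg$ is not semisimple by \ref{parabolic}, and
\ref{affine} applies. For $m=1$, transitivity gives $G_x=\RR^*$. For $m\geq2$,
the group $(G_x)^\circ$ has open orbits on the connected space
$\RR^m\setminus\{0\}$. So it is transitive, and Theorem D applies.
\qed

\begin{thebibliography}{99}\small

\bibitem{Ba} J.~C. Baez, The octonions,
Bull. Amer. Math. Soc. 39 (2002), 145--205.

\bibitem{BS} T. Banakh and Y. Stelmakh, A universal coregular countable
second-countable space, arXiv:2003.06293.

\bibitem{BM} S. Berman and R.~V. Moody, Lie algebras graded by finite root
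systems and the intersection matrix algebras of Slodowy,
Invent. Math. 108 (1992), 323--347.

\bibitem{Be} A.~L. Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem{BW} W.~M. Boothby and E.~N. Wilson, Determination of the
transitivity of bilinear systems, SIAM J. Control Optim. 17 (1979), 212--221.

\bibitem{Bo} A. Borel, Les bouts des espaces homog\`enes de groupes de Lie,
Ann. of Math. 58 (1953), 443--457.

\bibitem{Bou} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie},
Ch.~I and Ch.~IV--VI, Hermann, 1960 and 1968.

\bibitem{CN} D.~M.~J. Calderbank and P. Noppakaew, Parabolic subalgebras,
parabolic buildings and parabolic projection, arXiv:1607.00370.

\bibitem{CDKR} M. Cowling, A.~H. Dooley, A. Kor\'anyi and F. Ricci,
$H$-type groups and Iwasawa decompositions, Adv. Math. 87 (1991), 1--41.

\bibitem{Gu} H. G\"undo\u gan, The component group of the automorphism group
of a simple Lie algebra and the splitting of the corresponding short exact
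sequence, J. Lie Theory 20 (2010), 709--737.

\bibitem{He} S. Helgason, \emph{Differential geometry, Lie groups, and
symmetric spaces}, Academic Press, 1978.

\bibitem{Kn} A.~W. Knapp, \emph{Lie groups beyond an introduction},
2nd ed., Birkh\"auser, 2002.

\bibitem{Knop} F. Knop, Mehrfach transitive Operationen algebraischer
Gruppen, Arch. Math. 41 (1983), 438--446.

\bibitem{Kr} L. Kramer, Two-transitive Lie groups,
J. Reine Angew. Math. 563 (2003), 83--113; arXiv:math/0106108.

\bibitem{MS} D. Montgomery and H. Samelson, Transformation groups of spheres,
Ann. of Math. 44 (1943), 454--470.

\bibitem{CPP} H. Salzmann, D. Betten, T. Grundh\"ofer, H. H\"ahl, R. L\"owen
and M. Stroppel, \emph{Compact projective planes}, de Gruyter, 1995.

\bibitem{Se} G.~B. Seligman, \emph{Rational methods in Lie algebras},
Marcel Dekker, 1976.

\bibitem{Ti} J. Tits, Sur certaines classes d'espaces homog\`enes de groupes
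de Lie, Acad. Roy. Belg. Cl. Sci. M\'em. Coll. in-$8^\circ$ 29 (1955), no.~3.

\bibitem{Vo} H. V\"olklein, Transitivit\"atsfragen bei linearen Liegruppen,
Arch. Math. 36 (1981), 23--34.

\end{thebibliography}
\end{document}
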